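\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\uosc}{\underline{osc}}
\DeclareMathOperator{\os}{os}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On the Distance to the Strong $D$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact formula is obtained for the distance, in $D$-norm, from a bounded
function on a metric space $K$ to the space $SD(K)$ of strong $D$-functions.
It leads to a characterization of $SD(K)$ by finite oscillation sets, and
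shows that one of the two conditions in Rosenthal's characterization can be
omitted. In particular, the theorem of Chaatit, Mascioni and Rosenthal that
functions of finite Baire index lie in $SD(K)$ extends to all functions whose
$\ep$-oscillation index is integrable in $\ep$. This growth condition and the
accompanying norm estimate are optimal. A real function of index $n$ is shown
to be a $D$-norm limit of simple functions of index at most $2n+1$, which is
again optimal. Versions for Banach space valued functions are proved at the
same time.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-empty metric space $(K,d)$, separable or not, and a Banach space $X$
with norm $|\cdot|$. The case of main interest is $X=\R$. We call $f:K\to X$ a
\emph{$D$-function} if there are continuous $\varphi_j:K\to X$ with
\begin{equation}\label{D}
f=\sum\varphi_j\ \text{ pointwise}\qquad\text{and}\qquad
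\sup_{x\in K}\sum|\varphi_j(x)|<\infty .
\end{equation}
The infimum of the suprema in \eqref{D} is the norm $\|f\|_D$; for all other
functions we put $\|f\|_D=\infty$. Distances in this norm are written
$\dist_D$. By a theorem of Baire, the real $D$-functions are the differences
of bounded semi-continuous functions. For their role in the study of Banach
spaces containing $c_0$, see \cite{HOR} and \cite{R1}.

\begin{definition}
$SD(K,X)$ is the closure in $D$-norm of the simple (that is, finitely valued)
$D$-functions. Its members are the strong $D$-functions. We write $SD$ when
$K$ and $X$ are understood, and $SD(K)$ for scalar functions.
\end{definition}

A strong $D$-function has totally bounded range. If $\dim X<\infty$, this only
says that it is bounded. Our aim is to decide from the oscillations of a
function whether it lies in $SD$, and if not, how far from $SD$ it is.

In all upper limits as $y\to x$, the value $y=x$ is allowed. Thus
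$UF(x)=\limsup_{y\to x}F(y)$ is the upper semi-continuous envelope of an
extended real function $F$. For bounded $f:K\to X$, put
\[
\uosc f(x)=\limsup_{y\to x}|f(y)-f(x)|,\qquad \osc f=U\uosc f .
\]
A \emph{word} is a finite sequence $w=(\ep_1,\dots,\ep_n)$ of positive numbers,
called its letters, and $\Sigma w$ is their sum. As in \cite{R2}, the
\emph{oscillation sets} are given by $\os(f,\emptyset)=K$ and
\[
\os\bigl(f,(w,\ep)\bigr)=\{x\in L:\osc(f|L)(x)\ge\ep\},
\qquad\text{where } L=\os(f,w).
\]
If $w$ consists of $n$ letters equal to $\ep$, we write $\os_n(f,\ep)$ for
$\os(f,w)$. We call $w$ \emph{admissible} for $f$ if $\os(f,w)\ne\emptyset$.

\begin{definition}
The $\ep$-oscillation index and the Baire index of $f$ are
\[
i(f,\ep)=\sup\{n:\os_n(f,\ep)\neq\emptyset\},\qquad
i(f)=\sup_{\ep>0}i(f,\ep).
\]
For $0<\delta\le\infty$, let $V_\delta(f)$ be the supremum of $\Sigma w$ over
the admissible words whose letters are all at most $\delta$.
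\end{definition}

We also need Rosenthal's transfinite oscillations \cite{R1}, a variant of
invariants of Kechris and Louveau \cite{KL}. One starts from $\osc_0f=0$, lets
$\osc_{\alpha+1}f$ be the upper semi-continuous envelope of
\begin{equation}\label{trans}
x\mapsto\limsup_{y\to x}\bigl(|f(y)-f(x)|+\osc_\alpha f(y)\bigr),
\end{equation}
and takes $\osc_\beta f=U\sup_{\alpha<\beta}\osc_\alpha f$ at limit ordinals.
These functions increase with $\alpha$, so there is a least ordinal
$\tau=i_D(f)$ with $\osc_{\tau+1}f=\osc_\tau f$. The index $i(f,\omega,\ep)$ is
defined like $i(f,\ep)$, with $\osc_\omega(f|L)$ in place of $\osc(f|L)$.

The earlier results closest to ours are the following.

\begin{proposition}\label{known}
Let $f:K\to\R$ be bounded.
\begin{enumerate}
\item[(a)] If $i(f)=n<\infty$, then $f\in SD(K)$ and
$\|f\|_D\le(2n+1)\|f\|_\infty$.
\item[(b)] If $f\in SD(K)$, then $\ep\,i(f,\ep)\to0$ as $\ep\to0$. The converse
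holds for semi-continuous $f$.
\item[(c)] $f\in SD(K)$ if and only if $\ep\,i(f,\omega,\ep)\to0$ as $\ep\to0$
and $i_D(f|W)\le\omega$ for every closed $W\subset K$.
\end{enumerate}
\end{proposition}

Part (a) is the main theorem of Chaatit, Mascioni and Rosenthal \cite{CMR},
who treat separable $K$ and obtain the constant $2^{n+1}-1$. Part (b) is also
theirs. The constant $2n+1$, the passage to general metric spaces, and (c) are
due to Rosenthal \cite[Corollaries 3.8 and 4.11, Proposition 4.12,
Theorem 4.19]{R2}. We know of no later improvement of (c). Subsequent work on
the index, such as \cite{LT} and \cite{Z}, concerns its behavior under limits
and algebraic operations. Proposition \ref{known} is not used in our proofs.

The distance to $SD$ turns out to be governed by the oscillations of $f$ with
respect to a truncated metric on $X$.

\begin{definition}
Let $0<\delta\le\infty$. A $\delta$-control for $f$ is a bounded function
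$F:K\to[0,\infty)$ such that
\begin{equation}\label{control}
\limsup_{y\to x}\bigl(F(y)+\min\{\delta,|f(y)-f(x)|\}\bigr)\le F(x)
\qquad\text{for all }x\in K.
\end{equation}
An $\infty$-control is simply called a control. We let $\Gamma_\delta(f)$ be the
infimum of $\|F\|_\infty$ over all $\delta$-controls, with $\inf\emptyset=\infty$.
\end{definition}

\begin{remark}
Every $\delta$-control is upper semi-continuous, and $\Gamma_\delta(f)$ is
non-decreasing in $\delta$. To compute it from $f$, define
$\osc^\delta_\alpha f$ by using $\min\{\delta,|f(y)-f(x)|\}$ in place of
$|f(y)-f(x)|$ in \eqref{trans}. By induction, a $\delta$-control dominates every
$\osc^\delta_\alpha f$. On the other hand, the eventual value of
$\osc_\alpha^\delta f$ satisfies \eqref{control}. So it is the least
$\delta$-control when it is bounded, and there is none otherwise. Hence
\[
\Gamma_\delta(f)=\sup_\alpha\|\osc_\alpha^\delta f\|_\infty .
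\]
\end{remark}

Here is our main result.

\begin{theorem}\label{main}
Let $f:K\to X$ have totally bounded range.
\begin{enumerate}
\item[(a)] With the value $\infty$ allowed,
\begin{equation}\label{dist}
\dist_D(f,SD)=\lim_{\delta\to0}\Gamma_\delta(f).
\end{equation}
\item[(b)] These three conditions are equivalent:
\[
\text{\rm(i) } f\in SD;\qquad
\text{\rm(ii) } \lim_{\delta\to0}V_\delta(f)=0;\qquad
\text{\rm(iii) } \lim_{\ep\to0}\ep\,i(f,\omega,\ep)=0 .
\]
\end{enumerate}
\end{theorem}

Thus the condition on closed subsets in Proposition \ref{known}(c) is
superfluous, and membership in $SD$ is decided by the finite oscillation sets
alone. Condition (ii) should be compared with \cite[Theorem 2]{R2}, which says
that a bounded scalar function has $V_\infty(f)<\infty$ exactly when it is a
uniform limit of a $D$-bounded sequence. On $[0,1]$ such a limit need not be a
$D$-function \cite{HOR}. Consequently $\Gamma_\delta$ cannot be replaced by
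$V_\delta$ in \eqref{dist}.

From (ii) we obtain the following extension of the theorem of \cite{CMR}.

\begin{theorem}\label{integral}
Let $f:K\to X$ have totally bounded range, and suppose that
$\int_0^\infty i(f,\ep)\,d\ep<\infty$. Then $f\in SD$ and
\begin{equation}\label{intbound}
\|f\|_D\le\|f\|_\infty+\int_0^\infty i(f,\ep)\,d\ep .
\end{equation}
\end{theorem}

Since $i(f,\ep)=0$ for $\ep>2\|f\|_\infty$, this contains
Proposition \ref{known}(a). It also covers, for example, every $f$ with
$i(f,\ep)=O(\ep^{-1}|\log\ep|^{-p})$ as $\ep\to0$, for some $p>1$.

When $f$ does have finite index, the indices of the approximating simple
functions can be kept bounded.

\begin{theorem}\label{index}
Let $X$ have real dimension $m$, $1\le m<\infty$, and let $f:K\to X$ be bounded
with $i(f)\le n$. Then $f$ is a $D$-norm limit of simple $D$-functions of index
at most $(m+1)(n+1)-1$.
\end{theorem}

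The bound is $2n+1$ for real functions and $3n+2$ for complex ones. Next,
Proposition \ref{known}(b) for semi-continuous functions becomes an identity.

\begin{corollary}\label{semi}
If $f:K\to\R$ is bounded and semi-continuous, then
$\lim_{\ep\to0}\ep\,i(f,\ep)$ exists and equals $\dist_D(f,SD)$.
\end{corollary}

The main step toward \eqref{dist} is Lemma \ref{glue}. It removes the jumps of
a function between finitely many pieces of $K$ without changing its control.
We also need the identity
\begin{equation}\label{norm}
\|f\|_D=\bigl\|\,|f|+\osc_\tau f\,\bigr\|_\infty,\qquad \tau=i_D(f).
\end{equation}
Rosenthal proved it for real functions (\cite[Theorem 3.5]{R1},
\cite[Theorem 3.2]{R2}), using the order of $\R$. We prove it for bounded
functions with values in any Banach space, in particular for complex functions.

For real functions, the membership criteria need no hypothesis on $K$. On an
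arbitrary topological space, define $\|f\|_D=\inf\|u+v\|_\infty$, where $u,v\ge0$
run over the bounded lower semi-continuous functions with $f=u-v$. On metric
spaces this is the previous norm, by Baire's theorem.

\begin{proposition}\label{top}
For bounded real functions on any non-empty topological space,
\[
\lim_{\delta\to0}\Gamma_\delta(f)\le\dist_D(f,SD)\le
9\lim_{\delta\to0}\Gamma_\delta(f),
\]
and Theorems \ref{main}(b) and \ref{integral} remain true.
\end{proposition}

The paper ends with examples showing that Theorems \ref{integral} and
\ref{index} are sharp. Here $K^{(j)}$ is the $j$th derived set of $K$.

\begin{proposition}\label{sharp}
In {\rm(a)} and {\rm(b)}, suppose that the metric space $K$ has
$K^{(j)}\ne\emptyset$ for all finite $j$, and let
$\phi:(0,\infty)\to\{0,1,2,\dots\}$ be non-increasing.
\begin{enumerate}
\item[(a)] Let $M>0$. The supremum of $\|f\|_D$ over all $f:K\to\R$ with
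$\|f\|_\infty\le M$ and $i(f,\cdot)\le\phi$ is $M+\int_0^{2M}\phi$.
\item[(b)] If $\int_0^1\phi=\infty$, there is a bounded $f:K\to\R$ with
$i(f,\cdot)\le\phi$ which is not a $D$-function.
\item[(c)] For all $m\ge1$ and $n\ge0$ there is a bounded $\R^m$-valued function
of index at most $n$, on a compact metric space, which is not even a uniform
limit of simple functions of index less than $(m+1)(n+1)-1$.
\end{enumerate}
\end{proposition}

The assumption on $K$ in (a) and (b) excludes only a trivial case: if
$K^{(j)}=\emptyset$, every bounded function on $K$ has index less than $j$.

\section*{Section 2.}
\setcounter{section}{2}\setcounter{theorem}{0}

We first relate controls to the $D$-norm. All partitions of unity below are
continuous and locally finite. In a metric space, there is one subordinate to
any open cover.

\begin{lemma}\label{basic}
Let $f:K\to X$ be bounded.
\begin{enumerate}
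\item[(a)] If $\|f\|_D<\lambda<\infty$, then $f$ has a control $F$ with
$|f|+F\le\lambda$.
\item[(b)] If $F$ is a control for $f$, then $\|f\|_D\le\|\,|f|+F\|_\infty$.
\item[(c)] If $F$ is a control for $f$ and $\eta>0$, there is a continuous
$\varphi:K\to\conv f(K)$ with $\|f-\varphi\|_D\le\|F\|_\infty+\eta$.
\end{enumerate}
\end{lemma}

By the Remark in the Introduction, (a) and (b) give \eqref{norm}. The proof of
(b) is a version of Baire's monotone approximation theorem for an order on
$X\times\R$. Up to a sign, this is the order of formal balls \cite{EH}. For
related insertion theorems for vector-valued maps, see \cite{BT}.

\begin{proof}
(a) Write $f=\sum\varphi_j$ as in \eqref{D} with $G=\sum|\varphi_j|\le\lambda$.
Let $f_n$ and $G_n$ be the partial sums of these series, and put $F=\lambda-G$.
Then $|f|+F\le\lambda$. Since $|f-f_n|\le G-G_n$,
\[
F(y)+|f(y)-f(x)|\le\lambda-G_n(y)+|f_n(y)-f(x)| .
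\]
The right side is continuous in $y$. Let $y\to x$ and then $n\to\infty$.

(b) Let $\lambda>\|\,|f|+F\|_\infty$, $G=\lambda-F$, and
$\Phi=(f,G):K\to X\times\R$. The set $C=\{(a,s):|a|<s\}$ is an open convex cone.
Write $z\prec z'$ if $z'-z\in C$. Then $0\prec\Phi$ everywhere. By
\eqref{control}, $F+|f-a|$ is upper semi-continuous for each $a\in X$. Hence
$\{y:z\prec\Phi(y)\}$ is open for each $z\in X\times\R$.

Suppose that $\Psi:K\to X\times\R$ is continuous with $\Psi\prec\Phi$, that
$q\in\R$, and that $A\subset\{G>q\}$ is closed. We claim that there is a
continuous $\Psi'\prec\Phi$ such that $\Psi'-\Psi$ takes values in $\overline C$
and the second coordinate of $\Psi'$ exceeds $q$ on $A$. For $x\in A$, choose
$z_x=(f(x),t_x)$ with $q<t_x<G(x)$ and $t_x$ so near $G(x)$ that
$\Psi(x)\prec z_x$. Then
\[
U_x=\{y:\Psi(y)\prec z_x\prec\Phi(y)\}
\]
is an open neighborhood of $x$. Take a partition of unity $\theta$,
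$(\theta_x)_{x\in A}$ subordinate to $K\setminus A$, $(U_x)_{x\in A}$. By
convexity, $\Psi'=\theta\Psi+\sum_x\theta_xz_x$ has the required properties.

For each rational $q$, write the open set $\{G>q\}$ as a countable union of
closed sets $A$, and enumerate all the resulting pairs $(q,A)$. Starting from
$\Psi_0=0$, apply the claim to these pairs in turn. We get continuous maps
$\Psi_n=(f_n,G_n)$ with
\[
|f_n-f_{n-1}|\le G_n-G_{n-1},\qquad |f-f_n|<G-G_n,\qquad
G_n\uparrow G\ \text{ pointwise}.
\]
So $f=\sum(f_n-f_{n-1})$ and $\sum|f_n-f_{n-1}|\le G\le\lambda$.

(c) Each $x\in K$ has an open neighborhood on which
$F+|f-f(x)|\le F(x)+\eta$. Let $(\theta_x)$ be a subordinate partition of unity
and $\varphi=\sum_x\theta_xf(x)$. Then $|f-\varphi|+F\le\|F\|_\infty+\eta$. As
$\varphi$ is continuous, $F$ is a control for $f-\varphi$, and (b) applies.
\end{proof}

The oscillation sets are closed, and $L\subset L'$ implies
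$\osc(f|L)\le\osc(f|L')$ on $L$. Induction on the length of $w$ therefore gives
\begin{equation}\label{mono}
\os(f,w)\subset\os(f,w')\quad
\text{if $w'$ arises from $w$ by deleting or decreasing letters.}
\end{equation}
The first part of the next lemma adapts the lower bound for the $D$-norm in
\cite{HOR} and \cite[Lemma 1.8]{R2}.

\begin{lemma}\label{words}
Let $f$ be bounded and $0<\delta\le\infty$. If $F$ is a $\delta$-control for $f$
and the letters of $w$ are at most $\delta$, then $F\ge\Sigma w$ on $\os(f,w)$.
Moreover
\begin{equation}\label{chain}
V_\delta(f)\le\Gamma_\delta(f),\qquad
V_\delta(f)\le\int_0^\delta i(f,t)\,dt,
\end{equation}
and $\delta\,i(f,\delta)\le V_\delta(f)$ when $\delta<\infty$.
\end{lemma}

\begin{proof}
Suppose $F\ge c$ on a set $L$. By \eqref{control},
$F\ge c+\min\{\delta,\uosc(f|L)\}$ on $L$. Since $F$ is upper semi-continuous,
the same holds with $\osc(f|L)$. The first assertion follows by induction on
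the length of $w$, and it gives $V_\delta\le\Gamma_\delta$.

Let $w=(\ep_j)$ be admissible with letters at most $\delta$. By \eqref{mono},
at most $i(f,t)$ of its letters are $\ge t$. Hence
\[
\Sigma w=\int_0^\delta\#\{j:\ep_j\ge t\}\,dt\le\int_0^\delta i(f,t)\,dt .
\]
The last assertion follows by taking constant words.
\end{proof}

A \emph{rank of height $n$} is an upper semi-continuous function
$r:K\to\{0,\dots,n\}$. Thus $r(y)\le r(x)$ for all $y$ near $x$. Its
\emph{levels} are the sets $\{r=j\}$. Let $\PP_n$ consist of the bounded
functions $g:K\to X$ whose restrictions to the levels of some rank of height
$n$ are continuous. (Such functions appear in \cite[Proposition 4.2]{R2}.) We
say that $F$ \emph{controls $f$ on the levels of $r$} if $F$ is upper
semi-continuous on all of $K$, and $F|A$ is a control for $f|A$ for every
level $A$.

\begin{lemma}\label{ranks}
Let $f:K\to X$ be bounded and $0<\delta<\infty$.
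\begin{enumerate}
\item[(a)] If $F$ controls $f$ on the levels of $r$, then $F+\delta r$ is a
$\delta$-control for $f$.
\item[(b)] If $g\in\PP_n$, then $i(g)\le n$ and $\|g\|_D\le(2n+1)\|g\|_\infty$.
\item[(c)] If $i(f,\delta)\le n$, there is a rank $r$ of height $n$ with
$\uosc(f|A)<\delta$ on each level $A$. Every $\delta$-control for $f$ controls
$f$ on the levels of $r$.
\item[(d)] Every simple $D$-function lies in some $\PP_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\to x$. For those $y$ with $r(y)=r(x)$, use the hypothesis on that
level. For the others, $r(y)\le r(x)-1$, so
\[
F(y)+\delta r(y)+\min\{\delta,|f(y)-f(x)|\}\le F(y)+\delta r(x),
\]
and we use the upper semi-continuity of $F$.

(b) Let $r$ be a rank for $g$. By (a) with $F=0$, $\ep r$ is an $\ep$-control for
$g$ for each $\ep>0$. Lemma \ref{words} gives $i(g,\ep)\le n$. Also
$2\|g\|_\infty r$ is a control, so Lemma \ref{basic}(b) gives the norm estimate.

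(c) Take $r(x)=\max\{j:x\in\os_j(f,\delta)\}$. If $x$ lies in the level $A$, then
$\uosc(f|A)(x)<\delta$. So for $y\in A$ near $x$, the truncation in
\eqref{control} has no effect.

(d) Let $g$ be a simple $D$-function, and let $\delta$ be less than the distance
between any two of its values. By Lemmas \ref{basic}(a) and \ref{words},
$i(g,\delta)<\infty$. On the levels given by (c), $g$ is locally constant.
\end{proof}

We next apply the staircase approximation of \cite[Lemma 2.3]{CMR}, keeping
track of ranks.

\begin{lemma}\label{stairs}
Let $g\in\PP_n$. If $g$ takes values in a real subspace of dimension $m<\infty$,
it is a $D$-norm limit of simple members of $\PP_N$, where $N=(m+1)(n+1)-1$. If
$g$ has totally bounded range, then $g\in SD$.
\end{lemma}

\begin{proof}
Let $r$ be a rank for $g$. In the first case, write $g=\sum_{k=1}^mg_ke_k$ in a
basis of unit vectors. Given $\eta>0$, put
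\[
s=\sum_k\eta\lfloor g_k/\eta\rfloor e_k,\qquad
c(x)=\#\{k:g_k(x)\in\eta\Z\},\qquad \rho=(m+1)r+c .
\]
Let $y$ be close to $x$. If $r(y)<r(x)$, then $\rho(y)<\rho(x)$. If $r(y)=r(x)$,
then $|g_k(y)-g_k(x)|<\eta$ for all $k$, and whenever $g_k(x)\notin\eta\Z$, the
numbers $g_k(x)$ and $g_k(y)$ lie in the same component of $\R\setminus\eta\Z$.
So $c(y)\le c(x)$, and equality forces $s(y)=s(x)$.

Hence $\rho$ is a rank of height $N$, and $s$ is locally constant on its levels.
Each of these lies in a level of $r$. Thus $s$ and $g-s$ belong to $\PP_N$, $s$ is
simple, and $\|g-s\|_D\le(2N+1)m\eta$ by Lemma \ref{ranks}(b).

In the second case, cover $g(K)$ by finitely many open balls of radius $\eta$. A
partition of unity gives a continuous map $\pi$ from $g(K)$ to the convex hull
of their centers, with $|\pi(a)-a|\le\eta$. Both $\pi\circ g$ and $g-\pi\circ g$
are in $\PP_n$. The former is in $SD$ by the first case, and the latter has
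$D$-norm at most $(2n+1)\eta$.
\end{proof}

We come to the main step. The construction follows the pattern of Dugundji's
extension theorem \cite{D}, except that nearest points are chosen with regard
to the control as well as the metric.

\begin{lemma}\label{glue}
Let $f$ be bounded, and let $F$ control $f$ on the levels of a rank $r$. There is
a bounded $g:K\to X$, continuous on each level of $r$, such that $F$ is a control
for $f-g$ on all of $K$. If $f$ has totally bounded range, so does $g$.
\end{lemma}

\begin{proof}
We use induction on the height of $r$. Let $L=\{r\ge1\}$, a closed set, and
$O=K\setminus L$. If $L=\emptyset$, take $g=0$. Otherwise, apply the induction
hypothesis on $L$ to the rank $r-1$. This defines $g$ on $L$ so that $F|L$ is a
control for $h=f-g$ on $L$. It remains to define $g$ on $O$.

For $y\in O$ and $p\in L$, put
\[
t(y)=d(y,L)>0,\qquad e(y,p)=d(y,p)+\max\{F(y)-F(p),0\}.
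\]
Since $\inf_pe(y,p)\ge t(y)>0$, we can choose $p(y)\in L$ with
$e(y,p(y))\le2\inf_pe(y,p)$. Let $x\in L$ and let $y\to x$ within $O$. By the upper
semi-continuity of $F$,
\[
e(y,p(y))\le2e(y,x)\to0 .
\]
Therefore $p(y)\to x$ and $F(y)\le F(p(y))+o(1)$. As $F|L$ is a control for $h$,
it follows that
\begin{equation}\label{near}
\limsup_{y\to x,\ y\in O}\bigl(F(y)+|h(p(y))-h(x)|\bigr)\le F(x)
\qquad(x\in L\cap\overline O).
\end{equation}

Each $y\in O$ has an open neighborhood $U_y$, contained in the ball of radius
$t(y)/2$ about $y$, such that
\begin{equation}\label{local}
F(z)+|f(z)-f(y)|\le F(y)+t(y)\qquad(z\in U_y).
\end{equation}
Let $(\theta_y)$ be a partition of unity on $O$ subordinate to $(U_y)$. For
$z\in O$, define
\[
g(z)=\sum_y\theta_y(z)\bigl(f(y)-h(p(y))\bigr),\qquad h(z)=f(z)-g(z).
\]
Then $g$ is continuous on the open set $O$, so the control inequality for $h$
holds at each point of $O$. For $x\in L$ and $z\in O$ we have
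\[
h(z)-h(x)=\sum_y\theta_y(z)\bigl(f(z)-f(y)+h(p(y))-h(x)\bigr),
\]
and \eqref{local} yields
\begin{equation}\label{avg}
F(z)+|h(z)-h(x)|\le\sum_y\theta_y(z)\bigl(F(y)+t(y)+|h(p(y))-h(x)|\bigr).
\end{equation}
If $\theta_y(z)\ne0$, then $d(y,z)\le t(y)/2\le d(y,x)/2$, whence
$t(y)\le d(y,x)\le2d(z,x)$. So by \eqref{near}, the upper limit of the right side
of \eqref{avg}, as $z\to x$ within $O$, is at most $F(x)$. Approach within $L$ is
covered by the induction hypothesis. Thus $F$ is a control for $h$ on $K$.

Finally, $g(O)\subset\conv(f(K)-h(L))$. This set is bounded, and it is totally
bounded if $f(K)$ and $g(L)$ are.
\end{proof}

The upper bound in \eqref{dist} comes from the following quantitative statement.

\begin{theorem}\label{approx}
Let $f:K\to X$ be bounded, and let $F$ control $f$ on the levels of a rank of
height $n$. Then $\dist_D(f,\PP_n)\le\|F\|_\infty$. In particular,
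\begin{equation}\label{jackson}
\dist_D(f,\PP_n)\le\Gamma_\delta(f)\qquad\text{whenever } i(f,\delta)\le n .
\end{equation}
If $f$ has totally bounded range, both estimates also hold with $SD$ in place
of $\PP_n$.
\end{theorem}

\begin{proof}
Take $g$ from Lemma \ref{glue}, and apply Lemma \ref{basic}(c) to $f-g$. We get a
continuous $\varphi$ with $\|f-g-\varphi\|_D\le\|F\|_\infty+\eta$ and
$g+\varphi\in\PP_n$. If $f$ has totally bounded range, then so has $g+\varphi$,
which is then in $SD$ by Lemma \ref{stairs}. Estimate \eqref{jackson} now follows
from Lemma \ref{ranks}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $\Gamma_\delta(f)<\infty$, then $i(f,\delta)<\infty$ by Lemma \ref{words}. So
Theorem \ref{approx} gives $\dist_D(f,SD)\le\Gamma_\delta(f)$ for every finite
$\delta>0$.

Conversely, let $g$ be a simple $D$-function with $\|f-g\|_D<\lambda<\infty$. By
Lemma \ref{ranks}(d), $g$ is continuous on the levels of a rank $r$ of some height
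$n$. By Lemma \ref{basic}(a), $f-g$ has a control $F\le\lambda$. Then $F$ controls
$f$ on the levels of $r$, and Lemma \ref{ranks}(a) gives
$\Gamma_\delta(f)\le\lambda+n\delta$. Hence
$\lim_{\delta\to0}\Gamma_\delta(f)\le\lambda$.
\end{proof}

For part (b), we show that under condition (ii) the finite oscillation sets
already produce a control.

\begin{lemma}\label{finite}
Let $f$ be bounded, with $V_\sigma(f)\to0$ as $\sigma\to0$. Then
$\Gamma_\delta(f)=V_\delta(f)<\infty$ for all $0<\delta\le\infty$.
\end{lemma}

\begin{proof}
Fix $\delta$. In this proof all words have letters at most $\delta$. Put
\[
F(x)=\sup\{\Sigma w:x\in\os(f,w)\}.
\]
Then $\sup F=V_\delta(f)$. By \eqref{chain}, it suffices to prove that $F$ is a
$\delta$-control.

Let $\eta>0$. We claim that there is a \emph{finite} set $W$ of words with
\begin{equation}\label{W}
F(y)\le2\eta+\max\{\Sigma w:w\in W,\ y\in\os(f,w)\}\qquad(y\in K).
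\end{equation}
Choose $\sigma$ with $V_\sigma(f)<\eta$. Then $N=i(f,\sigma)$ is finite. Let $w$
be admissible. By \eqref{mono}, its letters of size at most $\sigma$ form an
admissible word, so their sum is less than $\eta$. Delete them. At most $N$
letters remain, again by \eqref{mono}, and each is at most $2\|f\|_\infty$. Round
these down to multiples of $\eta/(N+1)$, discarding zeros. The resulting word
$w'$ has $\Sigma w'\ge\Sigma w-2\eta$ and $\os(f,w)\subset\os(f,w')$. Only
finitely many words $w'$ can arise, which proves \eqref{W}. In particular, $F$ is
bounded.

Fix $x$ and let $W_x=\{w\in W:x\in\os(f,w)\}$. Some neighborhood of $x$ misses the
finitely many closed sets $\os(f,w)$ with $w\in W\setminus W_x$. So \eqref{W} gives
\[
\limsup_{y\to x}\bigl(F(y)+\min\{\delta,|f(y)-f(x)|\}\bigr)
\le2\eta+\max_{w\in W_x}(\Sigma w+b_w),
\]
where $b_w=\min\{\delta,\uosc(f|\os(f,w))(x)\}$. If $b_w>0$, then
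$x\in\os(f,(w,b_w))$. Thus $\Sigma w+b_w\le F(x)$ for every $w\in W_x$. Letting
$\eta\to0$, we obtain \eqref{control}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By part (a), condition (i) says that $\Gamma_\delta(f)\to0$. So (ii) implies (i),
by Lemma \ref{finite}. The implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii)
follow from the two inequalities
\begin{equation}\label{omega}
\ep\,i(f,\omega,\ep)\le\Gamma_\ep(f),\qquad
V_\ep(f)\le2\ep\,i(f,\omega,\ep)+\ep .
\end{equation}
To prove them, let $L_0=K$ and $L_{j+1}=\{x\in L_j:\osc_\omega(f|L_j)(x)\ge\ep\}$.

Let $F$ be an $\ep$-control. We show by induction that $F\ge j\ep$ on $L_j$. Assume
this for $j$, and consider the relatively open subset
$O=\{x\in L_j:F(x)<(j+1)\ep\}$ of $L_j$. For $x\in O$,
\[
\limsup_{y\to x,\ y\in O}\min\{\ep,|f(y)-f(x)|\}\le F(x)-j\ep<\ep .
\]
So the truncation has no effect near $x$, and $F-j\ep$ is a control for $f|O$.
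Oscillations are local, so $\osc_\omega(f|L_j)\le F-j\ep<\ep$ on $O$. Hence
$L_{j+1}$ misses $O$. This completes the induction and proves the first
inequality.

For the second, note that for any bounded function $u$ and any word $w$ of length
$k$,
\begin{equation}\label{osck}
\osc_ku\ge\Sigma w\quad\text{on }\os(u,w)
\end{equation}
(cf.\ \cite[Lemma 3.6]{R2}). Indeed, if $\osc_ku\ge c$ on a set $A$, then
\eqref{trans} gives $\osc_{k+1}u\ge c+\osc(u|A)$ on $A$. Now let $w$ be admissible
for $f$, with letters at most $\ep$. Cut it into consecutive blocks
$w_1,\dots,w_p$ with $\ep\le\Sigma w_j<2\ep$, followed by a remainder of sum less
than $\ep$. If $\os(f,(w_1,\dots,w_j))\subset L_j$, then by \eqref{osck}
\[
\os(f,(w_1,\dots,w_{j+1}))\subset\os(f|L_j,w_{j+1})\subset L_{j+1}.
\]
So $L_p\ne\emptyset$ and $p\le i(f,\omega,\ep)$, while $\Sigma w\le2\ep p+\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
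By \eqref{chain}, $V_\delta(f)\le\int_0^\delta i(f,t)\,dt\to0$, so $f\in SD$ by
Theorem \ref{main}(b). Lemmas \ref{basic}(b) and \ref{finite} give
\[
\|f\|_D\le\|f\|_\infty+\Gamma_\infty(f)=\|f\|_\infty+V_\infty(f),
\]
and \eqref{chain} with $\delta=\infty$ yields \eqref{intbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
By \eqref{chain}, $V_\delta(f)\le n\delta$, so $\Gamma_\delta(f)\le n\delta$ by
Lemma \ref{finite}. Letting $\delta\to0$ in \eqref{jackson}, we get
$\dist_D(f,\PP_n)=0$. Now apply Lemmas \ref{stairs} and \ref{ranks}(b).
\end{proof}

\begin{remark}
The first two sentences of this proof hold for any $X$. They show that $\PP_n$ is
dense in the bounded functions of index at most $n$. Also, the proof of
\eqref{dist} shows that
$\lim_{\delta\to0}\Gamma_\delta(f)=\dist_D(f,\bigcup_n\PP_n)$ for every bounded
$f$. Hence Theorems \ref{main} and \ref{integral} hold for all bounded
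$f:K\to X$, if $SD$ is replaced by the closure of the functions of finite index.
\end{remark}

The next two proofs concern real functions. Writing $|a|=\max\{a,-a\}$, we see
that a bounded $F\ge0$ is a control for a real function $f$ exactly when $F+f$ and
$F-f$ are upper semi-continuous.

\begin{proof}[Proof of Corollary \ref{semi}]
We may assume that $f$ is upper semi-continuous. Lemma \ref{words} and
\eqref{dist} give $\limsup_{\ep\to0}\ep\,i(f,\ep)\le\dist_D(f,SD)$. It therefore
suffices to prove that
\begin{equation}\label{semibound}
\dist_D(f,SD)\le\ep\,(i(f,\ep)+1)\qquad\text{for all }\ep>0 .
\end{equation}
We may assume $n=i(f,\ep)<\infty$. Take the rank $r$ from Lemma \ref{ranks}(c),
and define $u:K\to[0,\ep)$ by $u=\uosc(f|A)$ on each level $A$. On $A$ we have
$u=f-\ell$, where $\ell$ is the lower semi-continuous envelope of $f|A$. Both
$u+f=2f-\ell$ and $u-f=-\ell$ are upper semi-continuous on $A$, so $u|A$ is a
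control for $f|A$.

The function $F=u+\ep r$ is upper semi-continuous on $K$, because $r(y)<r(x)$
implies $F(y)<F(x)$. So $F$ controls $f$ on the levels of $r$, and
$F\le\ep(n+1)$. Theorem \ref{approx} gives \eqref{semibound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
Parts (a) and (b) of Lemma \ref{basic} hold in this setting, by the argument of
\cite{R1}. For (a), given $f=u-v$ with $u+v\le\lambda$, take $F=\lambda-u-v$. For
(b), given $F$, let $\lambda=\|\,|f|+F\|_\infty$ and take $u,v=(\lambda-F\pm f)/2$.
Given these, no metric is used in Lemmas \ref{words}, \ref{ranks} and
\ref{finite}, in \eqref{omega}, or in the proof that
$\lim\Gamma_\delta(f)\le\dist_D(f,SD)$. So all the assertions follow once we show
that, for every $\delta$-control $F$ with $\delta<\infty$,
\begin{equation}\label{nine}
\dist_D(f,SD)\le9\|F\|_\infty+3\delta .
\end{equation}

The function $r=\lfloor2F/\delta\rfloor$ is a rank, and $F_0=F-\delta r/2$ takes
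values in $[0,\delta/2)$. Let $A$ be a level of $r$ and $x\in A$. By
\eqref{control}, $|f(y)-f(x)|<\delta/2$ for $y\in A$ near $x$. Hence $F$ controls
$f$ on the levels of $r$. Moreover $u=f+F_0$ is upper semi-continuous on $A$, and
$|u(y)-u(x)|<\delta$ for $y\in A$ near $x$.

Put $g=\delta\lfloor u/\delta\rfloor$. It is simple and upper semi-continuous on
each level, and $|f-g|<\delta$. On some relatively open neighborhood $O$ of $x$ in
$A$, it takes no values other than $g(x)$ and $g(x)-\delta$, and it takes the
second on a relatively open set. Let $c(y)=0$ if the restriction of $g$ to the
level of $y$ is constant near $y$, and $c(y)=1$ otherwise. Then $c$ is upper
semi-continuous on each level, and $g=g(x)$ on $O\cap\{c=1\}$.

It follows that $\rho=2r+c$ is a rank on whose levels $g$ is locally constant. So
$g$ is a simple $D$-function, and $F$ controls $f-g$ on the levels of $\rho$. By
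Lemma \ref{ranks}(a), $F+2\delta\rho$ is a $2\delta$-control for $f-g$. It is a
control, since $|f-g|<\delta$. As $\rho\le4\|F\|_\infty/\delta+1$, Lemma
\ref{basic}(b) gives \eqref{nine}.
\end{proof}

It remains to construct the examples, and $K$ is again a metric space. The first
two rest on a weighted form of the construction in
\cite[Lemmas 2.10 and 2.11]{CMR}.

\begin{lemma}\label{block}
Let $s_1\ge\dots\ge s_n>0$, let $x_0\in K^{(n)}$, and let $O$ be an open
neighborhood of $x_0$. There is a function $b:K\to\R$, vanishing off a compact
subset of $O$, such that
\begin{enumerate}
\item[(a)] $\|b\|_\infty\le s_1$ and $b(x_0)-s_1\le b\le b(x_0)$;
\item[(b)] $x_0\in\os(b,(s_n,\dots,s_1))$;
\item[(c)] $i(b,\ep)\le\#\{k:s_k\ge\ep\}$ for all $\ep>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a countable compact set $C\subset O$ with $C^{(n)}=\{x_0\}$. This follows
by induction on $n$. Take distinct points of $K^{(n-1)}\setminus\{x_0\}$ converging
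to $x_0$, choose such sets for them in disjoint balls with radii tending to $0$,
and adjoin $x_0$ to their union.

Define $\kappa=k$ on $C^{(n-k)}\setminus C^{(n-k+1)}$ for $0\le k<n$, and $\kappa=n$
off $C^{(1)}$. Then $\kappa$ is lower semi-continuous. Define $a_0,\dots,a_n$ by
$a_n=0$ and $a_k-a_{k-1}=(-1)^ks_k$, and put $b(x)=a_{\kappa(x)}$. Since the
increments alternate in sign and do not increase in size, $a_l$ lies between
$a_k$ and $a_{k+1}$ whenever $l>k$. This gives (a), and also
$|a_l-a_k|\le s_{k+1}$ for $l>k$.

For each $j\le n$, the set $C^{(j)}\setminus C^{(j+1)}$ is dense in $C^{(j)}$, and
$b=a_{n-j}$ there. So $\osc(b|C^{(j-1)})\ge s_{n-j+1}$ on $C^{(j)}$ for
$1\le j\le n$, which gives (b).

For (c), let $N=\#\{k:s_k\ge\ep\}$ and $s_{n+1}=0$. On the open set
$\{\kappa\ge N\}$ we have $\osc b\le s_{N+1}<\ep$. Thus
$\os_1(b,\ep)\subset\{\kappa\le N-1\}$. Also $b$ is constant on $\{\kappa=k\}$,
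which is relatively open in $\{\kappa\le k\}$. By induction,
$\os_j(b,\ep)\subset\{\kappa\le N-j\}$ for $j\ge1$, and this set is empty for
$j=N+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) The upper bound is \eqref{intbound}. For the lower bound, fix $0<\theta<1$ and
put
\[
s_k=\theta\sup\{\ep\in(0,2M]:\phi(\ep)\ge k\}\qquad(k\ge1),
\]
with $\sup\emptyset=0$. The sequence $(s_k)$ is non-increasing and tends to $0$, and
\begin{equation}\label{sk}
\sum_ks_k=\theta\int_0^{2M}\phi,\qquad \#\{k:s_k\ge\ep\}\le\phi(\ep).
\end{equation}
If $s_1=0$, the constant function $M$ suffices. Otherwise, take any $n$ with
$s_n>0$, take $b$ from Lemma \ref{block}, and let $f=b-b(x_0)+M$. Then
$\|f\|_\infty=f(x_0)=M$ and $i(f,\cdot)\le\phi$. By Lemma \ref{words}, every
control for $f$ is at least $s_1+\dots+s_n$ at $x_0$. So
$\|f\|_D\ge M+s_1+\dots+s_n$ by Lemma \ref{basic}(a). Now take the supremum over
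$n$ and $\theta$.

(b) Define $(s_k)$ as above with $M=\theta=1/2$. By \eqref{sk}, we can split the
positive integers into consecutive finite intervals $J_1,J_2,\dots$ with
$\sum_{k\in J_\nu}s_k\ge\nu$. Every $K^{(j)}$ is infinite, so there are distinct
points $x_j\in K^{(j)}$. Infinitely many of them form a discrete set, and these
have pairwise disjoint open neighborhoods. Hence there are disjoint open sets
$O_\nu$ such that $O_\nu$ meets $K^{(\#J_\nu)}$.

Let $b_\nu$ be given by Lemma \ref{block} for $O_\nu$ and $(s_k)_{k\in J_\nu}$, and
put $f=\sum_\nu b_\nu$. Since $\|b_\nu\|_\infty\to0$ and each $b_\nu$ vanishes off
a compact subset of $O_\nu$, we have $\osc f=0$ off $\bigcup_\nu O_\nu$. Within
$O_\nu$, the oscillation sets of $f$ and $b_\nu$ agree. So $i(f,\cdot)\le\phi$ by
\eqref{sk}, while $V_\infty(f)\ge\nu$ for all $\nu$. By Lemmas \ref{words} and
\ref{basic}(a), $f$ is not a $D$-function.

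(c) We may give $\R^m$ the maximum norm. Let $T$ be the ordinal interval
$[0,\omega^n]$, and put $r(t)=\max\{j:t\in T^{(j)}\}$. This is a rank of height
$n$ with discrete levels, and each point of rank $j+1$ is the limit of a sequence
of distinct points of rank $j$. Fix an injection $k:T\to\{1,2,\dots\}$, and let
$\zeta(s)=\dist(s,2\Z)$. On $K=Q\times T$, where $Q=[0,1]^m$, define
$f=(f_1,\dots,f_m)$ by
\[
f_l(u,t)=3r(t)+\zeta(k(t)u_l).
\]
Then $f\in\PP_n$, so $i(f)\le n$.

Let $g$ be simple with $\|f-g\|_\infty\le1/4$. Put $L_0=K$, and let $L_{p+1}$ be the
set of discontinuities of $g|L_p$. Since $g$ is simple, $L_p=\os_p(g,\ep)$ for all
sufficiently small $\ep$. We must show that $L_{(m+1)n+m}\neq\emptyset$. We first
prove the following.

\smallskip
$(*)$ \emph{If $Q\times\{t\}\subset L_p$, then $L_{p+m}$ meets $B\times\{t\}$ for
each closed cube $B$ of the grid of mesh $1/k(t)$ in $Q$.}
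\smallskip

Identify $B\times\{t\}$ with $[0,1]^m$ by means of the coordinates
$v_l=f_l-3r(t)$. The functions $\gamma_l=g_l-3r(t)$ then satisfy
$|\gamma_l(v)-v_l|\le1/4$. Let $A_l=L_{p+l}\cap(B\times\{t\})$, so that $A_0$ is the
whole cube. For $1\le l\le m$, put
\begin{align*}
E_l^-&=\{v_l=0\}\cup\{v\in A_{l-1}:\gamma_l(v)<1/2\},\\
E_l^+&=\{v_l=1\}\cup\{v\in A_{l-1}:\gamma_l(v)\ge1/2\},
\end{align*}
and $\psi_l=\dist(\cdot,E_l^-)-\dist(\cdot,E_l^+)$. Each $\psi_l$ is continuous on
the cube, $\le0$ on the face $v_l=0$, and $\ge0$ on the face $v_l=1$. The
Poincar\'e--Miranda theorem (see \cite{Ku}) states that $m$ such functions have a
common zero $v$.

Suppose $v\in A_{l-1}$. Then $v\in E_l^-\cup E_l^+$, so both distances in
$\psi_l(v)$ vanish. Since $E_l^-\subset\{v_l\le3/4\}$ and
$E_l^+\subset\{v_l\ge1/4\}$, the point $v$ lies on neither of the two faces. So it
is a limit of points of $A_{l-1}$ where $\gamma_l<1/2$, and also of points of
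$A_{l-1}$ where $\gamma_l\ge1/2$. As $g$ is simple, $g|L_{p+l-1}$ is discontinuous
at $v$; that is, $v\in A_l$. By induction $v\in A_m$, which proves $(*)$.

Next we show, by induction on $r(t)$, that $Q\times\{t\}\subset L_{(m+1)r(t)}$.
This is clear for $r(t)=0$. Let $r(t)=j+1$ and $p=(m+1)j+m$. Choose distinct points
$t_\nu\to t$ of rank $j$; then $k(t_\nu)\to\infty$. Given $u\in Q$, the induction
hypothesis and $(*)$ provide $u_\nu\to u$ with $(u_\nu,t_\nu)\in L_p$. Since $L_p$
is closed, $(u,t)\in L_p$. Moreover
\[
g_1(u_\nu,t_\nu)\le3j+\tfrac54,\qquad g_1(u,t)\ge3j+\tfrac{11}4,
\]
so $(u,t)\in L_{p+1}=L_{(m+1)(j+1)}$, as required.

Applying $(*)$ once more, at the point of rank $n$, we get
$L_{(m+1)n+m}\ne\emptyset$. Hence $i(g)\ge(m+1)(n+1)-1$.
\end{proof}

\end{document}
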